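# The Bohr–van Leeuwen theorem and the Landau–Pauli law for interacting electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove quantum versions of the Bohr–van Leeuwen theorem for interacting fermions, uniformly in the size of the system. For an arbitrary many-body potential and any temperature, changing the magnetic field by $b$ changes the free energy per particle by at most $C\hbar|b|$ times a logarithm. For the Coulomb electron gas at any density and positive temperature, the magnetization per particle obeys the Landau–Pauli law up to $O(\hbar^3)$. For repulsive integrable pair potentials at any activity, this law holds down to zero field, and for smooth potentials we find the $\hbar^4$ term of the susceptibility.

## 1. Introduction and results

A classical gas in equilibrium has no magnetization, whatever the potential energy. The quantum counterpart of this theorem should say that the magnetization per particle vanishes as $\hbar\to0$, uniformly in the size of the sample, and should identify the leading term. The difficulty is the uniformity, since the vector potential grows with the sample.

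### Setting

We use units in which the mass is $1$ and the Bohr magneton is $\hbar/2$. Let $a(x)=\frac12e_3\times x$ and $X=(x_1,\dots,x_N)$. On $\bigwedge^NL^2(\Lambda;\mathbb C^2)$, with Dirichlet conditions, consider
$$H_B=T_B+U(X)-\frac{g\hbar B}{4}\sum_j\sigma_j^{(3)},\qquad T_B=\frac12\sum_j\big(-i\hbar\nabla_j-Ba(x_j)\big)^2 .$$
Put $Z_N=\operatorname{Tr}e^{-\beta H_B}$, $F=-\beta^{-1}\log Z_N$, $M=-\partial_BF$ and $\lambda=\hbar\sqrt\beta$. Gibbs expectations are written $\langle\cdot\rangle_B$. With $\mathcal L(t)=\coth t-1/t$, the Landau–Pauli magnetization of one free particle is
$$m_0(B)=\frac{g\hbar}{4}\tanh\frac{g\beta\hbar B}{4}-\frac\hbar2\,\mathcal L\Big(\frac{\beta\hbar B}{2}\Big),\qquad m_0'(0)=\Big(\frac{g^2}{16}-\frac1{12}\Big)\beta\hbar^2 .$$

### Previous results

For independent electrons there is an extensive rigorous theory [1–3]. Savoie [4] proved that in a periodic Hölder potential the bulk zero-field susceptibility per particle is $m_0'(0)+o(\hbar^2)$. He discusses the expectation that the Bohr–van Leeuwen theorem holds for interacting systems with a thermodynamic limit. He also poses two problems: to enlarge the class of potentials, and to derive the next term, formally computed in [5]. Shinada and Nagaosa [6] bounded the orbital magnetization of independent Bloch electrons by one Bohr magneton per particle.

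With interactions, Macris, Martin and Pulé [7] treated Boltzmann statistics at low activity, for potentials decaying faster than $|x|^{-4}$. Fournais [8] treated large atoms in the Thomas–Fermi scaling. The large-mass limit of interacting quantum gases is studied in [9]. For the Coulomb plasma in a magnetic field there are formal semiclassical and low-density expansions [10, 11]. I know of no earlier volume-uniform proof for interacting fermions at arbitrary density.

### New results

In the first theorem $\Lambda\subset\mathbb R^3$ is bounded and open. The potential $U:\Lambda^N\to\mathbb R\cup\{+\infty\}$ is any symmetric measurable function whose negative part is infinitesimally form bounded by $-\Delta$. The operator $H_B$ is defined by its form on $\{\psi\in H_0^1:\int U_+|\psi|^2<\infty\}$, which we assume nonzero. Hard cores and fixed point nuclei are allowed. For $\beta=\infty$, $F$ is the ground state energy and $\langle\cdot\rangle_B$ is any ground state. Let $\delta_j=\min_{i\ne j}|x_i-x_j|$ and $K_B=\langle T_B\rangle_B/N$.

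**Theorem 1 (arbitrary interactions).** *The constants $C,C'$ below depend only on $g$.*

*(a) For all $\hbar>0$, $\beta\in(0,\infty]$, $B\in\mathbb R$ and $b\neq0$, with $\ell=\sqrt{\hbar/|b|}$,*
$$F(B+b)-F(B)\le\frac{\hbar|b|}{2}\Big\langle\sum_j\Big(C+\log_+\frac{\ell}{\delta_j}\Big)\Big\rangle_B\le\frac{N\hbar|b|}{4}\Big(C'+\log_+\frac{K_B}{\hbar|b|}\Big).\tag{1}$$

*(b) Suppose that $U\ge-cN$. Suppose also that $\Lambda$ contains $N$ disjoint open cubes of side $s$ such that $U\le cN$ when each cube contains one particle. Let $\rho=N/|\Lambda|$. If $\lambda\le s$ and $0<\beta\hbar|B|\le1$, then*
$$\frac{|F(B)-F(0)|}{N}\le\frac{\hbar|B|}{2}\Big(C+2\beta c+\log\frac1{\rho s^3}+\frac12\log_+\frac{\hbar\rho^{2/3}}{|B|}\Big).$$

*(c) The logarithm in (1) cannot be omitted. For $\beta=\infty$ and $g=0$, the ratio $(F(B)-F(0))/(N\hbar|B|)$ is unbounded as $N$, $U$ and $B$ vary.*

Part (b) is the Bohr–van Leeuwen theorem for general stable many-body interactions: the average of $M/N$ over any fixed interval of fields is $O(\hbar)$, uniformly in the thermodynamic limit. Part (c) shows that no fixed number of Bohr magnetons per particle bounds the orbital moment of all interacting systems.

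**Theorem 2 (the Coulomb electron gas).** *Let $\Lambda=\mathbb R^3$ and*
$$U=\sum_{i<j}|x_i-x_j|^{-1}+\sum_jV(x_j).$$
*Assume that $V$ is continuous, that $\Delta V\le\kappa$ as a distribution, and that $c_V|x|^2-C_V\le V(x)\le C_V(1+|x|^2)$ for some $c_V,C_V>0$. For every $b_0>0$ there are $\hbar_0,C>0$, depending only on $\beta,\kappa,g,b_0$, such that*
$$\Big|\frac{M(B)}N-m_0(B)\Big|\le C\hbar^3\qquad\text{for all }N\ge1,\quad\hbar\le\hbar_0,\quad\hbar|B|\le b_0 .$$

An example is $V=-n*|x|^{-1}+\operatorname{dist}(x,D)^2$, where $D$ is any bounded container and $n$ is any background charge in $D$ with $0\le n\le\rho$. Here $\kappa=4\pi\rho+6$. So the theorem covers jellium with soft walls at every Coulomb coupling, in fixed fields and in quantizing fields $B\sim1/\hbar$.

The last theorem concerns linear response. Let $\Lambda$ be a cube of side $L\ge1$, and let
$$U=\sum_{i<j}w(x_i-x_j)+\sum_jV(x_j).$$
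Here $w\ge0$ is even and integrable, and $V\ge0$ is $\mathbb Z^3$-periodic and locally integrable. The screened Coulomb potential is an admissible $w$. We use the grand canonical ensemble at classical activity $\zeta$:
$$\Xi=\sum_Nz^NZ_N,\qquad z=\tfrac12(2\pi\lambda^2)^{3/2}\zeta,\qquad M=\beta^{-1}\partial_B\log\Xi,\qquad\chi=M'(0).$$

**Theorem 3 (linear response at every activity).** *Fix $\beta,g,w,V$ and arbitrary $\zeta_0,b_0>0$. The following estimates hold for small $\hbar$, uniformly in $L\ge1$ and $0<\zeta\le\zeta_0$.*

*(a) There is $\epsilon(\hbar)\to0$ such that, whenever $\hbar|B|\le b_0$,*
$$|M(B)-\langle N\rangle_B\,m_0(B)|\le\epsilon(\hbar)\,\hbar^2|B|\,L^3 .$$

*(b) Suppose that $V,w\in C^3$, and that $w$ and its derivatives up to order three are bounded and integrable. With $\Delta^\perp=\partial_1^2+\partial_2^2$,*
$$\chi=\Big(\frac{g^2}{16}-\frac1{12}\Big)\beta\hbar^2\langle N\rangle_0+\frac{\beta^3\hbar^4}{720}\Big\langle\sum_j\Delta_j^\perp U\Big\rangle_0+O(\hbar^5L^3+\hbar^3L^2).$$

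Neither uniqueness of the Gibbs state nor decay of correlations is assumed. Part (a) excludes spontaneous magnetization in this regime. For $w=0$, parts (a) and (b) answer the two problems of [4], and (b) gives the formula of [5].

The error in Theorem 2 is not proportional to $B$. The zero-field susceptibility of the *unscreened* Coulomb gas is therefore not determined here.

Throughout, $\phi$ is a fixed real, radial, smooth function with compact support in the open unit ball and $\|\phi\|_2=1$. We write $\phi_r(x)=r^{-3/2}\phi(x/r)$.

## 2. Proof of Theorem 1

We absorb the extra field by multiplying wave functions by a unit vector in an auxiliary Hilbert space, in the spirit of universal connections [12]. The vector must be symmetric in the particles. We build it from a randomly shifted Abrikosov vortex lattice whose cores are filled with white noise.

**Lemma 1.** *Let $D_j=\nabla_j-i(b/\hbar)a(x_j)$. There is a symmetric, locally Lipschitz map $\Psi$ from configurations of $N$ distinct points to a separable Hilbert space such that, almost everywhere,*
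$$\|\Psi\|=1,\qquad\langle\Psi,D_j\Psi\rangle=0,\qquad\sum_j\|D_j\Psi\|^2\le\ell^{-2}\sum_j\Big(C+\log_+\frac\ell{\delta_j}\Big).$$

*Proof.* By scaling and complex conjugation we may assume $b/\hbar=1$. Write $D=\nabla_x-ia(x)$.

*Vortices.* Let $\mathbb L=\sqrt{2\pi}\,\mathbb Z^2$, with cell $Q$, and let $d(x)$ be the distance from $x$ to the lines $\mathbb L\times\mathbb R$. Let $G$ be an even periodic solution of $\Delta G=2\pi\sum_{l\in\mathbb L}\delta_l-1$ in the plane. The field $v=(-\partial_2G,\partial_1G,0)$ is odd and periodic, and $|v|\le1/d+C$.

All circulations of $v+a$ lie in $2\pi\mathbb Z$. Hence there is a smooth unimodular $\Theta$ on $\{d>0\}$ with $D\Theta=iv\Theta$. For $y\in Q$, the function $\Theta_y(x)=e^{ia(y)\cdot x}\Theta(x-y)$ satisfies $D\Theta_y=iv(x-y)\Theta_y$.

*Cores.* For $0<r\le\frac12$ define $f_{x,r}\in L^2(\mathbb R^3)$ by $f_{x,r}(x')=e^{ia(x')\cdot x}\phi_r(x'-x)$. Since $\phi$ is real, even and normalized, $Df_{x,r}$ and $\partial_rf_{x,r}$ are orthogonal to $f_{x,r}$. Their norms are at most $C/r$.

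Let $\mathcal W$ be white noise on $\mathbb R^3$, extended complex linearly. Fix a smooth function $\vartheta_0$ equal to $\pi/2$ near $0$ and to $0$ on $[1,\infty)$. With $\vartheta=\vartheta_0(d(x-y)/r)$, put
$$u(x,r)=\cos\vartheta\;\Theta_y(x)+\sin\vartheta\;\mathcal W(f_{x,r}).$$
This is smooth in $(x,r)$ with values in every $L^p$ of the noise, $p<\infty$, uniformly in $y$. Let $\mathbb E$ average over the noise. Direct computation gives
$$\mathbb E|u|^2=1,\qquad\mathbb E\,\bar u\,Du=i\cos^2\!\vartheta\;v(x-y),\qquad\mathbb E\,\bar u\,\partial_ru=0.\tag{2}$$
The quantity $\mathbb E(|Du|^2+|\partial_ru|^2)$ is at most $C/r^2$ where $d(x-y)\le r$. Elsewhere $|Du|=|v(x-y)|$ and $\partial_ru=0$.

*The map.* Put $r_j=\frac12\min(1,\delta_j)$ and $u_j=u(x_j,r_j)$. Define $\Psi(X)=\prod_ju_j$, regarded as an $L^2$ function of the noise and of $y$, with $y$ uniform in $Q$.

The covariant gradient of $\Psi$ in $\mathbb R^{3N}$ is $\sum_ju_j'\prod_{k\ne j}u_k$. Here $u_j'$ is $(Du)(x_j,r_j)$, placed in the $j$-th block of coordinates, plus $\partial_ru\,\nabla_Xr_j$. Note that $|\nabla_Xr_j|\le1$.

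The open balls with centres $x_j$ and radii $r_j$ are disjoint. So for fixed $y$ the pairs $(u_j,u_j')$ are independent, and $\|\Psi\|=1$. By (2), $\mathbb E\,\bar u_ju_j'$ lies in the $j$-th block. It is odd and periodic in $x_j-y$, so its average over $y$ vanishes. This proves $\langle\Psi,D_j\Psi\rangle=0$.

Different blocks are orthogonal, so the cross terms in the squared gradient vanish as well. Therefore
$$\sum_j\|D_j\Psi\|^2=\sum_j\frac1{2\pi}\int_Q\mathbb E|u_j'|^2\,dy\le\sum_j\Big(C+\log\frac1{r_j}\Big).\qquad\square$$

**Proof of (a).** Let $k_n(X)$ be the coordinates of $\Psi(X)$ in an orthonormal basis. They are symmetric and $\sum_n|k_n|^2=1$. Multiplication by $k_n$ preserves the form domain. This follows from Hardy's inequality and the density in $H_0^1$ of functions vanishing near coincidences.

Let $\Gamma$ be the Gibbs state at field $B$, and set $\Gamma'=\sum_nk_n\Gamma\bar k_n$. This channel is unital and trace preserving, so it does not decrease the entropy $S$. It leaves the distribution of positions and spins unchanged. The orthogonality in Lemma 1 gives
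$$\operatorname{Tr}\Gamma'T_{B+b}=\operatorname{Tr}\Gamma T_B+\frac{\hbar^2}2\Big\langle\sum_j\|D_j\Psi\|^2\Big\rangle_B .$$
The Zeeman energy changes by at most $N|g|\hbar|b|/4$. The variational principle now gives the first inequality in (1).

For the second we use Lévy-Leblond's device of splitting the particles into two groups. Given $I\subset\{1,\dots,N\}$, freeze the particles outside $I$ and put $q(x)=\max_{i\notin I}\log_+(r/|x-x_i|)$, with $q=0$ if there are none. Then $\int q^{5/2}\le CNr^3$. The magnetic Lieb–Thirring inequality [13, Ch. 4] states that, for $t>0$,
$$\sum_{j\in I}q(x_j)\le tT_B+C(t\hbar^2)^{-3/2}\int q^{5/2}.$$
Average over all $I$. With probability $1/4$, particle $j$ is in $I$ and its nearest neighbour is not. Taking $t=1/K_B$ and $r=\hbar/\sqrt{K_B}$ gives $\langle\sum_j\log_+(r/\delta_j)\rangle_B\le CN$. Finally, $\log_+(\ell/\delta_j)\le\log_+(\ell/r)+\log_+(r/\delta_j)$. $\square$

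**Proof of (b).** Let $r=\rho^{-1/3}$ and $W=\sum_j\log_+(r/\delta_j)$. Define $W^<$ and $W^>$ in the same way, using only neighbours of smaller, respectively larger, index. Then $W\le W^<+W^>$. By Cauchy–Schwarz, and by integrating over $x_N,x_{N-1},\dots$ in turn,
$$\int_{\Lambda^N}e^W\le\int_{\Lambda^N}e^{2W^<}\le(|\Lambda|+4\pi Nr^3)^N=(1+4\pi)^N|\Lambda|^N.$$

Let $B'\in\{0,B\}$. By the Hadamard and diamagnetic inequalities, the spin-summed diagonal of the fermionic kernel of $e^{-\beta T_{B'}}$ is at most $2^N(2\pi\lambda^2)^{-3N/2}/N!$. The variational principle and the Golden–Thompson inequality, applied to truncations of $W$, give
$$\langle W\rangle_{B'}\le\beta\langle T_{B'}\rangle_{B'}-S+\log\operatorname{Tr}(e^{-\beta T_{B'}}e^W)\le\beta F(B')+N\big(C+\beta c-\log(\rho\lambda^3)\big).$$
Confining one particle to each cube gives $\beta F(0)\le N(C+\beta c+3\log(\lambda/s))$. Hence
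$$\langle W\rangle_{B'}\le\beta\big(F(B')-F(0)\big)+N\big(C+2\beta c-\log(\rho s^3)\big).$$
Choose $B'$ to be the field with the smaller free energy, so that the first term is nonpositive. The first inequality of (1), applied from $B'$ to the other field, proves (b). $\square$

**Proof of (c).** Set $\hbar=1$. First consider $n$ spinless bosons in the unit ball, whose one-particle Dirichlet ground state is $\psi_0$. Take
$$U_n=tn\iint e^{-|x-y|^2}\,d\nu(x)\,d\nu(y),\qquad\nu=\frac1n\sum_j\delta_{x_j}-\psi_0^2\,dx .$$
Let $E_n(B)$ be the ground state energy. By the Hartree theorem for confined bosons [14], $E_n(B)/n$ converges to
$$\min_{\|\psi\|=1}\Big\{\tfrac12\|(\nabla-iBa)\psi\|^2+t\iint e^{-|x-y|^2}(|\psi|^2-\psi_0^2)(x)\,(|\psi|^2-\psi_0^2)(y)\Big\}.$$
By compactness, as $t\to\infty$ this tends to the least kinetic energy under the constraint $|\psi|=\psi_0$.

A unimodular $H^1$ function on a ball has an $H^1$ phase [15]. So the constraint means $\psi=\psi_0e^{i\theta}$ with $\theta\in H^1_{\rm loc}$. Since $a\cdot\nabla\theta$ is an angular derivative, it integrates to zero against $\psi_0^2$. The least kinetic energy therefore exceeds its zero-field value by $\frac12B^2\int\psi_0^2|a|^2$. Thus there is $c_1>0$ such that, for every $B$, suitable $t$ and $n$ give $E_n(B)-E_n(0)\ge c_1nB^2$.

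Now take $2n$ fermions in the ball of radius $2$. Set $U=+\infty$ unless they form $n$ pairs of size less than $\varepsilon$, with centres in the unit ball and more than $3\varepsilon$ apart. On these configurations set $U=\frac12U_n(\text{centres})$. The pairing is unique, and the kinetic energy of a pair separates as
$$\tfrac14\big(P-2Ba(R)\big)^2+\big(p-\tfrac12Ba(r)\big)^2 .$$
For small $\varepsilon$ the relative motion has a simple even ground state, with energy $\pi^2\varepsilon^{-2}+O(B^2\varepsilon^2)$ and a gap of order $\varepsilon^{-2}$. In the ground state the pairs are therefore singlets, and their centres are bosons. The effect of their hard cores vanishes as $\varepsilon\to0$, by the density statement used in (a). So
$$F(B)-F(0)\to\tfrac12\big(E_n(2B)-E_n(0)\big),$$
which is at least $2c_1nB^2$ for suitable $t$ and $n$. Take $B$ large. $\square$

## 3. Loops

We recall Ginibre's representation [16], which rests on the Feynman–Kac–Itô formula [17]. In this section $U$ is as in Theorem 2 or 3, and $w$ denotes its pair potential.

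A *$k$-loop* is a closed continuous path $\omega:[0,k]\to\mathbb R^3$. Let
$$d\mu_k=(2\pi k\lambda^2)^{-3/2}\,d\omega(0)\otimes(\text{Brownian bridge of variance }\lambda^2\text{ per unit time}).$$
Let $\mathcal A(\omega)=\oint a\cdot d\omega$ be the Lévy area. Both $\mu_k$ and $\mathcal A$ are invariant under cyclic shifts of time. Writing $\mathbb E_k$ for the bridge expectation, we have $\mathbb E_k\mathcal A^2=k^2\lambda^4/12$.

Put $\gamma=g\beta\hbar B/4$ and $\theta=B\mathcal A/\hbar$. On loops contained in $\Lambda$ define
$$d\sigma=\frac{(-1)^{k-1}}{k}\,2\cosh(k\gamma)\,e^{i\theta}\,d\mu_k .$$
Integrals over loops include a sum over $k$. For $t\in[0,1]$ let $\omega_t=(\omega(t),\dots,\omega(t+k-1))$. For a family $\Omega$ of loops, $\Omega_t$ is the concatenation of these lists. Decomposing permutations into cycles gives
$$Z_N=\sum_n\frac1{n!}\int_{k_1+\dots+k_n=N}e^{-\beta\int_0^1U(\Omega_t)dt}\,d\sigma^n(\Omega).\tag{3}$$

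Given a continuous path $t\mapsto Y_t$ of finitely many points, let $Z_N[Y_\cdot]$ be (3) with $\sum_{y\in Y_t}\sum_{x\in\Omega_t}w(x-y)$ added to $U(\Omega_t)$. For a constant path $Y$ this is an ordinary partition function $Z_N[Y]\in[0,Z_N]$. The next lemma controls both the fermionic signs and the magnetic phases.

**Lemma 2.** $\displaystyle|Z_N[Y_\cdot]|\le\exp\int_0^1\log Z_N[Y_t]\,dt$.

*Proof.* For a step function with $m$ equal steps, $Z_N[Y_\cdot]$ is the trace of a product of $m$ operators $e^{-\beta H_i/m}$. The bound is then Hölder's inequality for traces.

If the potential coupling $Y$ to the gas is bounded and continuous, pass to continuous paths by dominated convergence in (3). A bounded measurable coupling is an almost everywhere limit of uniformly bounded continuous ones. This suffices because the positions in $\Omega_t$ have absolutely continuous laws. Finally let $\min(w,R)\uparrow w$. $\square$

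Set $W_N(\omega)=e^{-\beta\int_0^1U(\omega_t)dt}Z_{N-k}[\omega_\cdot]$ for $k\le N$, and $W_N=0$ otherwise. Marking one loop in (3), and differentiating (3) in $B$, gives
$$NZ_N=\int kW_N\,d\sigma,\qquad\partial_BZ_N-\beta m_0NZ_N=\int\Phi\,W_N\,d\sigma,\tag{4}$$
where
$$\Phi=\frac{i\mathcal A}{\hbar}+k\beta\Big(\frac{g\hbar}4\tanh k\gamma-m_0(B)\Big).$$
Lévy's formula states that $\mathbb E_1e^{i\theta}=t/\sinh t$ with $t=\beta\hbar B/2$. Differentiating it in $B$ gives
$$\mathbb E_1[\Phi e^{i\theta}]=0.\tag{5}$$

## 4. Proof of Theorem 2

Constants in this section depend only on $\beta,\kappa,g,b_0$, and we assume $\lambda\le1$. The function $U-\kappa|x_1|^2/6$ is superharmonic in $x_1$. So for every radial probability measure $\nu$,
$$\int U(x_1+y,x_2,\dots)\,d\nu(y)\le U(X)+\frac\kappa6\int|y|^2d\nu(y).\tag{6}$$

### 4.1 A tagged particle

Let $H$ be the Hamiltonian on $L^2(\mathbb R^3)\otimes\bigwedge^{N-1}L^2(\mathbb R^3;\mathbb C^2)$ in which particle 1 is distinguishable and spinless. Its form domain is $\{\psi\in H^1:|X|\psi\in L^2\}$. Put
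$$\mathcal Z=\operatorname{Tr}e^{-\beta H},\qquad\pi=-i\hbar\nabla_1-Ba(x_1),\qquad m_1=\langle a(x_1)\cdot\pi\rangle .$$

**Lemma 3.** $\big|m_1+\frac\hbar2\mathcal L(\beta\hbar B/2)\big|\le\frac1{32}\|\mathcal L''\|_\infty\,\kappa\beta^2\hbar^3$.

*Proof.* We use sum rules of Thomas–Reiche–Kuhn type. Take an eigenbasis of $H$, with eigenvalues $E_n$ and Gibbs weights $p_n$. Put $\nu_{mn}=(E_m-E_n)/\hbar$ and
$$\mathsf x=x_1^{(1)}+ix_1^{(2)},\qquad\mathsf p=\pi^{(1)}+i\pi^{(2)}.$$
The relation $[H,\mathsf x]=-i\hbar\mathsf p$ gives $\mathsf p_{mn}=i\nu_{mn}\mathsf x_{mn}$. To justify it, use bounded cut-offs of $\mathsf x$ in the weak eigenvalue equation and then remove the cut-off. Define the positive measure
$$P=\frac1{2\hbar}\sum_{m,n}(p_n-p_m)\,\nu_{mn}\,|\mathsf x_{mn}|^2\,\delta_{\nu_{mn}}.$$

Take Gibbs expectations of the form identities $[\mathsf x^*,\mathsf p]=2i\hbar$, $[\mathsf x^*,\mathsf x]=0$ and $[\mathsf p^*,\mathsf p]=-2\hbar B$. They give
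$$\int dP=1,\qquad\int\nu^{-1}dP=0,\qquad\int\nu\,dP=-B.$$
The sums converge absolutely because $\langle|x_1|^2+\pi^2\rangle<\infty$. In the same way,
$$4m_1=\operatorname{Im}\langle\mathsf x^*\mathsf p+\mathsf p\mathsf x^*\rangle=\sum_{m,n}(p_n+p_m)\nu_{mn}|\mathsf x_{mn}|^2=2\hbar\int\coth\frac{\beta\hbar\nu}2\,dP .$$
Since $\int\nu^{-1}dP=0$, we obtain the exact formula
$$m_1=\frac\hbar2\int\mathcal L\Big(\frac{\beta\hbar\nu}2\Big)\,dP(\nu).\tag{7}$$

It remains to bound the variance of $P$. The vector $\Pi=\pi+2Ba(x_1)$ generates magnetic translations $\tau_y=e^{iy\cdot\Pi/\hbar}$ of particle 1. They preserve the form domain and commute with the kinetic energy. Adding the expectations of $\tau_{y}^*H\tau_{y}-H$ and $\tau_{-y}^*H\tau_{-y}-H$ gives
$$\sum_{m,n}(p_n-p_m)(E_m-E_n)|(\tau_y)_{mn}|^2=\big\langle U(x_1+y,\dots)+U(x_1-y,\dots)-2U\big\rangle .$$
All terms on the left are nonnegative. Average over $|y|=\varepsilon$, use (6), divide by $\varepsilon^2$, and let $\varepsilon\to0$. Fatou's lemma gives
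$$\sum_{m,n}(p_n-p_m)(E_m-E_n)\sum_{\alpha=1}^3|\Pi^{(\alpha)}_{mn}|^2\le\kappa\hbar^2 .$$

The operator $\Pi^{(1)}+i\Pi^{(2)}=\mathsf p+iB\mathsf x$ has matrix elements $i(\nu_{mn}+B)\mathsf x_{mn}$. The weights above are symmetric in $m,n$, so the cross terms between its two components cancel. Hence $\int(\nu+B)^2dP\le\kappa/2$. Taylor's formula in (7), about the mean $\nu=-B$, finishes the proof. $\square$

### 4.2 Releasing a frozen electron

For a list $Y$ of at most $N$ points put $Z(Y)=e^{-\beta U(Y)}Z_{N-|Y|}[Y]$. This is the partition function of the Hamiltonian $H(Y)$ in which $|Y|$ of the electrons are frozen at $Y$. Let $\Upsilon(x)=e^{-|x|}/|x|$.

The next lemma is a quantum version of isotropic averaging, which Thoma [18] developed for the classical Coulomb gas following ideas of Lieb and Leblé.

**Lemma 4.** *For small $\hbar$, all $Y$ with $|Y|<N$, and all $y$,*
$$Z(Y,y)\le C\,e^{-\beta\sum_{y'\in Y}\Upsilon(y-y')}\,Z(Y).\tag{8}$$
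*Moreover,*
$$\lambda^{-3}\int Z(y)\,dy\le C\mathcal Z.\tag{9}$$

*Proof.* We may assume that the frozen points are distinct. Let $n=N-|Y|-1$ and $X=(x_1,\dots,x_n)$. For $u\in\mathbb R^3$ put
$$r(X)=\tfrac12\min\big(\lambda,|x_1-u|,\dots,|x_n-u|\big).$$
Given an $n$-fermion function $\psi$, let $J_u\psi$ be $\sqrt{n+1}$ times the antisymmetrization of
$$e^{iBa(u)\cdot x/\hbar}\,\phi_{r(X)}(x-u)\,|\!\uparrow\rangle\otimes\psi(X).$$
In this function $x$ is strictly the closest particle to $u$. The $n+1$ terms of the antisymmetrization therefore live on disjoint sets. So $J_u$ is an isometry, and the energy of $J_u\psi$ has no exchange terms.

Since $\phi_r\perp\partial_r\phi_r$ and $|\nabla_Xr|\le1$, the added kinetic energy is at most $C(\hbar^2r^{-2}+B^2\lambda^2)$. Put $q(x)=|x|^{-2}1_{|x|<1}$. Using (6), $\hbar^2/\lambda^2=1/\beta$ and $\hbar|B|\le b_0$, we obtain the form inequality
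$$J_u^*H(Y)J_u\le H(Y,u)+C+C\hbar^2\sum_jq(x_j-u).$$
It holds first for $\psi$ vanishing near the sets $\{x_j=u\}$, and then in general by density and Hardy's inequality.

Let $\Gamma$ be the Gibbs state of $H(Y,y)$. The trial state $J_u\Gamma J_u^*$ has the same entropy as $\Gamma$, so
$$\frac1\beta\log\frac{Z(Y,y)}{Z(Y)}\le C+\operatorname{Tr}\Gamma\Big[U(Y,u,X)-U(Y,y,X)+C\hbar^2\sum_jq(x_j-u)\Big].$$
Average over $u$ with the probability density $\Upsilon(u-y)/4\pi$. We have
$$\frac{\Upsilon}{4\pi}*\frac1{|x|}=\frac1{|x|}-\Upsilon,\qquad\frac\Upsilon{4\pi}*V\le V+\kappa,\qquad\frac\Upsilon{4\pi}*q\le e\,\Upsilon .$$
The first relation follows by Fourier transformation, the second from $\Delta V\le\kappa$, and the third from Newton's theorem. The averaged right side is thus at most
$$C-\sum_{y'\in Y}\Upsilon(y-y')-(1-C\hbar^2)\operatorname{Tr}\Gamma\sum_j\Upsilon(x_j-y).$$
For small $\hbar$ the last term can be dropped. This proves (8).

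For (9), use the coherent states $e^{i(p+Ba(y))\cdot x/\hbar}\phi_\lambda(x-y)$ for particle 1. They resolve the identity with measure $dy\,dp/(2\pi\hbar)^3$. Tensor them with eigenvectors of $H(y)$, with eigenvalues $E_n(y)$. By (6), these states have energy at most $p^2/2+C+E_n(y)$. Jensen's inequality gives
$$\mathcal Z\ge\int\frac{dy\,dp}{(2\pi\hbar)^3}\,e^{-\beta(p^2/2+C)}Z(y).\qquad\square$$

### 4.3 Exchange is negligible

By Lemma 2 and Jensen's inequality, $|W_N(\omega)|\le\int_0^1Z(\omega_t)\,dt$. Write $y_i=\omega(i)$. Shift invariance and repeated use of (8) give
$$\int\Big(k+\frac{|\mathcal A|}{\lambda^2}\Big)|W_N|\,d\mu_k\le C^k\int\Big(k+\frac{|\mathcal A|}{\lambda^2}\Big)Z(y_0)\prod_{i=1}^{k-1}e^{-\beta\Upsilon(y_i-y_{i-1})}\,d\mu_k .\tag{10}$$

Under the bridge law, the density of the increments $y_i-y_{i-1}$, $1\le i<k$, is at most $k^{3/2}$ times that of independent copies of $\lambda\mathcal N$. Here $\mathcal N$ is a standard Gaussian vector. Splitting according to whether $\lambda|\mathcal N|\le\hbar^{2/3}$ shows that
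$$\eta^2:=\mathbb E\,e^{-2\beta\Upsilon(\lambda\mathcal N)}\le Ce^{-c\hbar^{-2/3}}.$$
By Cauchy–Schwarz under the bridge law and by (9), the right side of (10) is at most $C^k\eta^{k-1}\mathcal Z$. We also have $|\Phi|\le C\hbar(k+|\mathcal A|/\lambda^2)$ and $\cosh k\gamma\le C^k$. So the loops with $k\ge2$ contribute $O(\eta\mathcal Z)$ to each integral in (4).

The terms with $k=1$ describe the tagged particle. Indeed $\int W_Ne^{i\theta}d\mu_1=\mathcal Z$. Differentiating with respect to the field acting on particle 1 alone gives $\int(i\mathcal A/\hbar)W_Ne^{i\theta}d\mu_1=\beta m_1\mathcal Z$. Thus (4) becomes
$$NZ_N=\big(2\cosh\gamma+O(\eta)\big)\mathcal Z,$$
$$(M-Nm_0)Z_N=\Big(2\cosh\gamma\,\Big[m_1+\frac\hbar2\mathcal L\Big(\frac{\beta\hbar B}2\Big)\Big]+O(\eta)\Big)\mathcal Z .$$
Dividing these identities and using Lemma 3 proves Theorem 2. $\square$

## 5. Proof of Theorem 3

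We use a Kirkwood–Salsburg recursion with weights of Kotecký–Preiss type [19]. Each step *shrinks* a loop to a point, where the usual recursion deletes it. For this reason the activity need not be small. Constants now depend on $\beta,g,w,V,\zeta_0,b_0$.

### 5.1 The recursion

Write a $k$-loop as $\omega=x+\xi$ with $\int_0^k\xi\,dt=0$. Let $\bar\omega$ be the constant $k$-loop at the centroid $x$. Put
$$d\tau=z^ke^{-\beta\int_0^1U(\omega_t)dt}\,d\sigma .$$
Then $d\tau=\pm e^{i\theta}d|\tau|$. On $k$-loops, $|\tau|$ is at most $t_k1_\Lambda(x)\,dx$ times the law of $\xi$, where
$$t_1=\zeta\cosh\gamma,\qquad t_k\le C(C\hbar^3)^{k-1}.$$

Let $u(\omega,\omega')=\beta\int_0^1\sum_{y\in\omega_t,\,y'\in\omega'_t}w(y-y')\,dt$. Write $u(\Omega,\Omega')$ for the sum over pairs from two families, and $u(\Omega)$ for the sum over pairs within one family. For any finite family $\Omega$ of continuous loops define
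$$G(\Omega)=\frac1\Xi\sum_n\frac1{n!}\int e^{-u(\Omega')-u(\Omega,\Omega')}\,d\tau^n(\Omega').$$
The series converges absolutely for small $\hbar$. By Lemma 2, $|G|\le1$. If all loops of $\Omega$ are constant, then $G(\Omega)$ is real. Summing (4) over $N$ gives
$$\beta\big(M-\langle N\rangle_Bm_0\big)=\operatorname{Re}\int\Phi(\omega)\,G(\omega)\,d\tau(\omega).\tag{11}$$

Put $f(\omega,\omega')=e^{-u(\omega,\omega')}-e^{-u(\bar\omega,\omega')}$. Expanding the product of the factors $e^{-u(\bar\omega,\omega')}+f(\omega,\omega')$ in the definition of $G(\omega,\Omega)$ gives
$$G(\omega,\Omega)=\sum_{n\ge0}\frac1{n!}\int\prod_{\omega'\in\Omega'}f(\omega,\omega')\;e^{-u(\Omega')-u(\Omega,\Omega')}\,G(\bar\omega,\Omega,\Omega')\,d\tau^n(\Omega').\tag{12}$$
For a $k'$-loop $\omega'=x'+\xi'$ we have
$$\int|f(\omega,\omega')|\,dx'\le k's(\omega),\qquad s(\omega):=\beta\int_0^k\|w(\cdot+\xi(t))-w\|_1\,dt\le Ck .$$

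Fix $K=3\sup t_1+2$. Set $\alpha(\omega)=1+Ks(\omega)$ for nonconstant loops and $\alpha=0$ for constant ones, and extend $\alpha$ additively to families. Translations are continuous in $L^1$, so $\mathbb E_1e^\alpha\to e$ as $\hbar\to0$. Hence, for small $\hbar$,
$$\sum_kkt_k\,\mathbb E_ke^\alpha\le K-1,\qquad\Sigma:=\sum_kkt_k\,\mathbb E_k|\theta|\le C\hbar|B|.\tag{13}$$

We write $\mathcal O^*(\eta)$ for a complex number of modulus at most $C\eta$ whose imaginary part has modulus at most $C\eta\hbar|B|$. Such bounds multiply.

**Lemma 5.** *For every family, $G(\Omega)=\mathcal O^*(e^{\alpha(\Omega)})$. If $\omega$ is a 1-loop, then*
$$|G(\omega,\Omega)-G(\bar\omega,\Omega)|\le Cs(\omega).$$
*This difference is $\mathcal O^*(s(\omega))$ if all loops of $\Omega$ are constant.*

*Proof.* Let $I=\sup_\Omega e^{-\alpha(\Omega)}|\operatorname{Im}G(\Omega)|$, so that $I\le1$. Let $\omega$ be nonconstant and write $s=s(\omega)$. In (12) everything is real except $G$ and the phases, and
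$$|\operatorname{Im}(e^{i\sum\theta}G)|\le\sum|\theta|+|\operatorname{Im}G|.$$
So (13) gives
$$|\operatorname{Im}G(\omega,\Omega)|\le\big(\Sigma s+Ie^{\alpha(\Omega)}\big)e^{(K-1)s}\le(\Sigma+I)\,e^{\alpha(\omega,\Omega)-1}.$$
Families of constant loops contribute nothing to $I$. Hence $I\le(\Sigma+I)/e$, and so $I\le\Sigma$. This is the first claim.

The term $n=0$ of (12) is $G(\bar\omega,\Omega)$. The sum of the other terms has modulus at most $e^{Ks}-1$. If $\alpha(\Omega)=0$, its imaginary part is bounded by $\Sigma se^{Ks}+I(e^{Ks}-1)$. Since $s\le C$ for 1-loops, the remaining claims follow. $\square$

### 5.2 Proof of (a)

Let $p(\omega)=(k^2+|\mathcal A|/\lambda^2)^2$. We have $|\operatorname{Re}\Phi|\le Ck^2\hbar^2|B|$, and therefore $\Phi e^{i\theta}=i\,\mathcal O^*(\hbar p)$. The real part of $i\,\mathcal O^*(\eta)$ is $O(\eta\hbar|B|)$. By Lemma 5, loops with $k\ge2$ thus contribute $O(\hbar^5|B|L^3)$ to (11).

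For 1-loops put
$$R(x,\xi)=1_{\omega\subset\Lambda}\;e^{-\beta\int_0^1V(\omega(t))dt}\,G(\omega).$$
By (5) we may subtract $R(x,0)$ under the expectation. This gives
$$\beta\big(M-\langle N\rangle_Bm_0\big)=t_1\operatorname{Re}\,\mathbb E_1\Big[\Phi e^{i\theta}\int_\Lambda\big(R(x,\xi)-R(x,0)\big)dx\Big]+O(\hbar^5|B|L^3).\tag{14}$$
By Lemma 5 the inner integral is
$$\mathcal O^*\Big(L^3s(\omega)+L^3\int_0^1\|V(\cdot+\xi(t))-V\|_{L^1([0,1]^3)}\,dt+L^2\|\xi\|_\infty\Big).$$
The joint law of $\xi/\lambda$ and $p$ does not depend on $\hbar$, and $\|\xi\|_\infty/\lambda$ and $p$ have all moments. Dominated convergence proves (a). $\square$

### 5.3 Proof of (b)

Error bounds in this subsection may carry polynomial factors in $\|\xi\|_\infty/\lambda$, $\|\xi'\|_\infty/\lambda$ and $p$. We suppress them, since they have bounded moments. A colon denotes contraction of matrices.

Let $\omega,\omega'$ be 1-loops and $y=x-x'$. Because $\int\xi=0$, Taylor's formula gives
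$$f(\omega,\omega')=-\beta e^{-\beta w(y)}\,\nabla^2w(y):\int_0^1\big(\tfrac12\xi\otimes\xi-\xi\otimes\xi'\big)dt+O(\lambda^3)\quad\text{in }L^1(dx').\tag{15}$$
Longer loops $\omega'$ have weight $O(\hbar^3)$. So $\int|f(\omega,\cdot)|\,p\,e^\alpha\,d|\tau|$ is $O(\lambda^2)$, and it is also at most $Cs(\omega)\le C$. In (12) with $\Omega$ empty, the terms with $n\ge2$ or with a longer loop therefore sum to $\mathcal O^*(\lambda^3)$.

In the remaining term with $n=1$, insert (15) and replace
$$1_{\omega'\subset\Lambda}\;e^{-\beta\int V(\omega')}\,G(\bar\omega,\omega')$$
by its value at $\xi'=0$. By Lemma 5 and $s(\omega')=O(\lambda)$, this costs $\mathcal O^*(\lambda^3L^3)$ after integration over $x$. The term containing $\xi\otimes\xi'$ then averages to zero, because $\xi'\mapsto-\xi'$ preserves the area.

Expanding the factor containing $V(\omega)$ as well, we obtain
$$\int_\Lambda\big(R(x,\xi)-R(x,0)\big)dx=-\frac\beta2\,Q_B:\int_0^1\xi\otimes\xi\,dt+\mathcal O^*(\lambda^3L^3+\lambda L^2).$$
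Here, with points standing for constant 1-loops, $Q_B$ is the real matrix
$$Q_B=\int_\Lambda\nabla^2V(x)\,e^{-\beta V(x)}G(x)\,dx+t_1\,\mathbb E_1[e^{i\theta}]\iint_{\Lambda^2}\nabla^2w(x-x')\,e^{-\beta U(x,x')}G(x,x')\,dx\,dx' .$$

Insert this in (14), divide by $\beta B$, and let $B\to0$ at fixed $L$. Since $B^{-1}\operatorname{Re}(\Phi e^{i\theta})\to-\hbar^{-2}(\mathcal A^2-\mathbb E_1\mathcal A^2)$, we get
$$\chi-\langle N\rangle_0\,m_0'(0)=\frac{\zeta}{2\hbar^2}\,Q_0:\operatorname{Cov}\Big(\mathcal A^2,\int_0^1\xi\otimes\xi\,dt\Big)+O(\hbar^5L^3+\hbar^3L^2).\tag{16}$$

To compute the covariance, write $\xi^{(1)}+i\xi^{(2)}=\sum_{n\ne0}c_ne^{2\pi int}$. Then $|c_n|^2=\lambda^2\eta_n/(2\pi^2n^2)$, where the $\eta_n$ are independent standard exponential variables, and
$$\mathcal A=\lambda^2\sum_{n\ne0}\frac{\eta_n-1}{2\pi n}.$$
The third cumulant of $\eta_n$ is $2$. Hence
$$\operatorname{Cov}\Big(\mathcal A^2,\sum_n|c_n|^2\Big)=2\lambda^6\sum_{n\ne0}\frac1{8\pi^4n^4}=\frac{\lambda^6}{180}.$$
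By rotation and reflection symmetry and the independence of $\xi^{(3)}$, the covariance matrix in (16) is $\frac{\lambda^6}{360}\operatorname{diag}(1,1,0)$. The main term of (16) therefore equals
$$\frac{\beta^3\hbar^4}{720}\;\zeta\,\big((Q_0)_{11}+(Q_0)_{22}\big).$$

Finally, $\sum_j\Delta_j^\perp U=\sum_j\Delta^\perp V(x_j)+\sum_{i\ne j}\Delta^\perp w(x_i-x_j)$. Compute its expectation by inserting it at time $0$ in (3). Terms in which $x_i$ or $x_j$ lies on a loop with $k\ge2$ contribute $O(\hbar^3L^3)$. In the other terms, Lemma 5 allows us to shrink the one or two marked loops to their centroids, at a cost $O(\lambda L^3)$. Thus
$$\Big\langle\sum_j\Delta_j^\perp U\Big\rangle_0=\zeta\big((Q_0)_{11}+(Q_0)_{22}\big)+O(\hbar L^3).$$
Together with (16), this proves (b). $\square$
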